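\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\xv}{\underline{x}}
\newcommand{\yv}{\underline{y}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\DIM}{\mathrm{DIM}_{\alpha}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}
\title[Shrinking targets on carpets via entropy]{An entropy proof of the shrinking
target formula for Bedford--McMullen carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the B\'ar\'any--Rams formula for the dimension of shrinking
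target sets on Bedford--McMullen carpets. For balls with random centres we add a
hypothesis to the original statement, and show that the formula can fail without it.
\end{abstract}

\maketitle

\section{Introduction and Statements}

\subsection{Introduction}
For a map $T$ and a sequence of sets $\Delta_n$, the shrinking target problem asks
for the Hausdorff dimension of the set of points $y$ such that $T^ny\in\Delta_n$
infinitely often (i.o.). It goes back to Hill and Velani \cite{HV95}; the survey
\cite{HHL} describes its present state. Among the nonconformal systems, Hill and
Velani \cite{HV99} treated toral endomorphisms, and Koivusalo and Ram\'irez \cite{KR}
typical self-affine sets. B\'ar\'any and Rams \cite{BR} found the answer for the
carpets of Bedford \cite{Be} and McMullen \cite{Mc}. Later, Wu and Yuan \cite{WY}
adapted their method to recurrence on carpets with uniform fibres, and Allen, Jordan
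and Ward \cite{AJW} studied rectangular targets on self-similar carpets.

We use the notation of \cite{BR}. Fix integers $M>N\geq2$. \emph{All logarithms and
entropies are to base $N$}, and $\tau=\log M>1$. Take a non-empty set
$Q\subset\{1,\dots,N\}\times\{1,\dots,M\}$ of $D$ letters. We call $a$ the row of the
letter $(a,b)$. Let $S$ be the set of rows that occur, $R=\sharp S$, and let $T_a$ be
the number of letters in row $a$. The carpet $\Lambda$ is the attractor of the maps
\[
F_{(a,b)}(x,y)=\Big(\frac{x+a-1}{N},\frac{y+b-1}{M}\Big),\qquad(a,b)\in Q.
\]

The formula of \cite{BR} is the maximum of the minimum of six functions. Its upper
bound is proved there by describing the maximisers and then building covers in eleven
separate cases; we know of no other proof. Here we need neither the description nor
the covers. Frostman's lemma turns a large dimension into two inequalities between
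entropies, and a maximum principle (Lemma~\ref{lem:max}) extracts the required
probability vectors from them. For the lower bound, one rescaling argument covers all
parameters and both kinds of target.

Several ideas are borrowed. The six scales, the shape of the measure in the lower
bound, the gradual passage from one probability vector to another and the reduction to
symbolic targets come from \cite{BR}. Feng and Huang \cite{FH} combined a Frostman
lemma with entropy estimates in their weighted variational principle.
Lemma~\ref{lem:max} is a relative of the device by which McMullen \cite{Mc} and Kenyon
and Peres \cite{KP} find a good scale from the boundedness of digit averages. Product
measures with varying marginals are studied in general by Das and Simmons \cite{DS}
and by Barral and Brunet \cite{BB}. No result of these papers is used in the proofs.

\subsection{Main theorem}
Let $T(x,y)=(Nx,My)$. We read $T$, and membership of $T^n\yv$ in a target, modulo
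$\Z^2$, so that $\Lambda$ is invariant (see also Remark~\ref{rem:edge}). For
$\xv\in\Lambda$, let $\mathcal P_k(\xv)$ be a rectangle
$F_{i_1}\circ\dots\circ F_{i_k}([0,1]^2)$ containing $\xv$. If there are several, any
of them may be taken.

Let $\Upsilon$ be the simplex of probability vectors on $Q$. For $p\in\Upsilon$ write
$h(p)$ for its entropy, $h_r(p)$ for the entropy of its row marginal, and
\[
\dim p=\frac{h(p)+(\tau-1)h_r(p)}{\tau}.
\]
These three functions are continuous and concave. Given $\alpha>0$, $H\geq0$ and
$p_-,p_1,p_2,p_+\in\Upsilon$, put
\begin{gather*}
\beta=1+\alpha,\qquad\gamma=\tau+\alpha,\qquad m=\min\{1,\beta/\tau\},\\
\eta=\alpha(1-1/\tau)H,\qquad A=mh(p_-)+(1-m)h(p_1).
\end{gather*}
Note that $m\leq1<\gamma/\tau<\beta<\gamma<\tau\beta$ and $\gamma-\beta=\tau-1$. The
dimension functions of \cite{BR} are $d_1=\dim p_-$, $d_6=\dim p_+$ and
\begin{align*}
d_2&=\frac{mh(p_-)+(1-m)h_r(p_1)}{\beta},\\
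d_3&=\frac{A+(\tau-1)h_r(p_2)}{\gamma},\\
d_4&=\frac{A+\eta+(\tau-1)h_r(p_2)+\alpha(\tau-1)h_r(p_+)}{\tau\beta},\\
d_5&=\frac{A+\eta+(\tau-1)h(p_2)+\gamma(\tau-1)h_r(p_+)}{\tau\gamma}.
\end{align*}
Define
\[
\DIM(H)=\max_{p_-,p_1,p_2,p_+\in\Upsilon}\min\{d_1,\dots,d_6\}.
\]

\begin{theorem}\label{thm:cyl}
If $f\colon\N\to\N$ satisfies $f(n)/n\to\alpha>0$, then for all points
$\xv_n\in\Lambda$,
\[
\dim_H\{\yv\in\Lambda:T^n\yv\in\mathcal P_{f(n)}(\xv_n)\text{ i.o.}\}=\DIM(0).
\]
\end{theorem}

For balls, let $\mu$ be an ergodic $T$-invariant probability measure with support
$\Lambda$. Let $a_1(\xv),a_2(\xv),\dots$ be the rows of the letters in the
lexicographically first code of $\xv$, and put
\begin{gather*}
\rho_a=\mu\{a_1=a\},\qquad H=\int\log T_{a_1}\,d\mu=\sum_{a\in S}\rho_a\log T_a,\\
\delta_n(\xv)=\frac1n\max_{a\in S}\max_{0\leq k\leq\alpha n}
\big|\sharp\{i\leq k:a_i(\xv)=a\}-k\rho_a\big|.
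\end{gather*}

\begin{theorem}\label{thm:ball}
Suppose that $-\frac1n\log r(n)\to\alpha>0$. Let $\xv_n$ be random points, each with
law $\mu$, and with any joint distribution. Then almost surely
\begin{equation}\label{eq:ball}
\dim_H\{\yv\in\Lambda:T^n\yv\in B(\xv_n,r(n))\text{ i.o.}\}\geq\DIM(H),
\end{equation}
with equality whenever
\begin{equation}\label{eq:typ}
\delta_n(\xv_n)\to0.
\end{equation}
Condition \eqref{eq:typ} holds almost surely if all the $\xv_n$ coincide. It also
holds almost surely, for every joint distribution, if
$\sum_n\mu\{\delta_n>\varepsilon\}<\infty$ for all $\varepsilon>0$, and in particular
if $\mu$ is Bernoulli.
\end{theorem}

Theorem~\ref{thm:cyl} is \cite[Theorem~1.1]{BR}. In \cite[Theorem~1.2]{BR}, equality
in \eqref{eq:ball} is asserted without \eqref{eq:typ}. The proof there uses almost
sure convergence of the ergodic averages taken at $\xv_n$, but equal distribution
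gives only convergence in probability. \emph{The unconditional statement is false}: in
Section~\ref{sec:ex1} we construct independent centres for which the inequality is
almost surely strict. Our references are to the arXiv version of \cite{BR} from March
2017, which we have not compared with the journal version.

\section{Symbolic dynamics}

Let $\Sigma=Q^{\N}$, with shift $\sigma$ and coding map $\pi\colon\Sigma\to\Lambda$.
Then $T\circ\pi=\pi\circ\sigma$ modulo $\Z^2$. For
$\ii=((a_1,b_1),(a_2,b_2),\dots)$, the cylinder $C_k(\ii)$ consists of the sequences
with the same first $k$ letters. The approximate square $B_k(\ii)$ consists of those
with the same $a_1,\dots,a_k$ and $b_1,\dots,b_{\lfloor k/\tau\rfloor}$. The set
$\pi B_k(\ii)$ lies in a closed cell of the
$N^{-k}\times M^{-\lfloor k/\tau\rfloor}$ grid, and both sides of this cell are
between $N^{-k}$ and $MN^{-k}$. Hence:
\begin{itemize}
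\item[(G1)] $\pi B_k(\ii)$ has diameter at most $2MN^{-k}$;
\item[(G2)] a set of diameter at most $N^{-k}$ meets the projections of at most nine
approximate squares of level $k$, even modulo $\Z^2$.
\end{itemize}

Let $f(n)/n\to\alpha>0$ and $\jj_n\in\Sigma$. Let either
$E_n=\sigma^{-n}C_{f(n)}(\jj_n)$ for all $n$, or $E_n=\sigma^{-n}B_{f(n)}(\jj_n)$ for
all $n$, and put $\Gamma=\limsup E_n$. In both cases $E_n$ is a product set that
restricts only the positions $n+1,\dots,n+f(n)$. It prescribes the row at all of them,
and the whole letter at the first $\lfloor f(n)/\tau\rfloor$ of them at least. For
$k\leq f(n)$, let $L_n(k)$ be the logarithm of the number of words that $E_n$ allows
in positions $n+1,\dots,n+k$. Thus $L_n=0$ for cylinders, while for approximate
squares
\[
L_n(k)=\sum_{f(n)/\tau<i\leq k}\log T_{a_i(\jj_n)}.
\]

\begin{theorem}\label{thm:sym}
Let $H\geq0$ and $\eta=\alpha(1-1/\tau)H$. Then $\dim_H\pi\Gamma\geq\DIM(H)$ if
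\begin{equation}\label{eq:low}
\max_{k\leq f(n)}\big|L_n(k)-H(k-f(n)/\tau)^+\big|=o(n)
\quad\text{along a subsequence},
\end{equation}
and $\dim_H\pi\Gamma\leq\DIM(H)$ if
\begin{equation}\label{eq:up}
\limsup_{n\to\infty}L_n(f(n))/n\leq\eta.
\end{equation}
In particular, $\dim_H\pi\Gamma=\DIM(0)$ for cylinders.
\end{theorem}

\section{Heuristics}

Consider a random sequence in $E_n$, and measure positions and levels in units of $n$.
Suppose that the row at position $t$ carries entropy $u(t)$, and that the rest of the
letter carries entropy $v(t)$. The approximate square of level $t$ then carries entropy
about $nF(t)$, where
\begin{equation}\label{eq:F}
F(t)=\int_0^tu(x)\,dx+\int_0^{t/\tau}v(x)\,dx.
\end{equation}
Dimension $s$ should correspond to $F(t)\geq st$ for all $t$.

The difficulty is to see why one vector $p_-$ suffices for all small $t$, and one
vector $p_+$ for all large $t$. Let $\kappa(t)$ be the entropy per letter up to
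position $t$. If the average distribution of the letters in $(t,\tau t]$ has dimension
less than $s$, then the condition $F(\tau t)\geq s\tau t$ forces its entropy below
$\kappa(t)$, and so $\kappa$ drops. But $\kappa$ cannot drop when it arrives at its
maximum, or when it leaves its minimum. These two places supply $p_-$ and $p_+$.

Section~\ref{sec:ent} contains the four lemmas that we need. The two halves of
Theorem~\ref{thm:sym} are proved in Sections~\ref{sec:lb} and~\ref{sec:ub}, and the
main theorems are deduced in Section~\ref{sec:rem}. Section~\ref{sec:ex} contains the
counterexamples.

\section{Entropy and product measures}\label{sec:ent}

\subsection{Product measures}
Write $h_c=h-h_r\geq0$, so that $\dim p=h_r(p)+h_c(p)/\tau$.

\begin{lemma}\label{lem:prod}
Let $q_1,q_2,\ldots\in\Upsilon$, let $\nu=\prod_iq_i$, and put
\[
\Phi(k)=\sum_{i\leq k}h_r(q_i)+\sum_{i\leq k/\tau}h_c(q_i).
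\]
If $\nu(\Gamma)=1$, then $\dim_H\pi\Gamma\geq\liminf_k\Phi(k)/k$.
\end{lemma}

\begin{proof}
Let $\xi_i=-\log\sum_bq_i(a_i,b)$ and $\zeta_i=-\log q_i(a_i,b_i)$. Under $\nu$, each
of these is a sequence of independent variables, with means $h_r(q_i)$ and $h(q_i)$
respectively. Their second moments are uniformly bounded, because $x\log^2x$ is
bounded on $(0,1]$. By Kolmogorov's strong law, almost surely
\[
-\log\nu(B_k(\ii))=\sum_{i\leq k}\xi_i+\sum_{i\leq k/\tau}(\zeta_i-\xi_i)
=\Phi(k)+o(k).
\]
So if $0<s<\liminf\Phi(k)/k$, there are $k_0$ and a set $G\subset\Gamma$ of positive
measure such that $\nu(B_k(\ii))\leq N^{-sk}$ for all $\ii\in G$ and $k\geq k_0$. By
(G2), $\nu(G\cap\pi^{-1}U)\leq9N^s|U|^s$ for every set $U$ of small diameter $|U|$.
The mass distribution principle gives $\dim_H\pi\Gamma\geq s$.
\end{proof}

\subsection{Notes on entropy}
We write $\Ent$ for the Shannon entropy of a random variable, and $\mathcal H^s_\infty$
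for Hausdorff content. We use Frostman's lemma \cite[Theorem~8.8]{Ma} in the following
form. \emph{For $s>0$ there is a constant $c$ such that every compact set
$K\subset\R^2$ with $\mathcal H^s_\infty(K)>0$ carries a Borel probability measure
giving each ball of radius $r$ mass at most $cr^s/\mathcal H^s_\infty(K)$.}

\begin{lemma}\label{lem:frost}
Let $0<s<\dim_H\pi\Gamma$. There is a constant $C$ such that, for infinitely many $n$,
some random element $X$ of $E_n$ satisfies
\[
\Ent B_k(X)\geq sk-2\log n-C\qquad\text{for all }k\geq1.
\]
\end{lemma}

\begin{proof}
For every $n_0$ we have
$0<\mathcal H^s_\infty(\pi\Gamma)\leq\sum_{n\geq n_0}\mathcal H^s_\infty(\pi E_n)$.
Hence $\mathcal H^s_\infty(\pi E_n)\geq n^{-2}$ for infinitely many $n$. For such $n$,
choose a random point of the compact set $\pi E_n$ according to Frostman's measure, and
let $X$ be its lexicographically first code in $E_n$. By (G1), each value of $B_k(X)$
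has probability at most $cn^2(2M)^sN^{-sk}$. Entropy is at least minus the logarithm
of the largest probability.
\end{proof}

The next lemma is the maximum principle. It replaces the forward and backward covers
of \cite{BR}.

\begin{lemma}\label{lem:max}
Let $J\subset(0,\infty)$ be non-empty, with $\tau J=J$. Suppose that a bounded function
$\kappa\colon J\to\R$ and vectors $q_t\in\Upsilon$ satisfy, for all $t\in J$,
\begin{equation}\label{eq:two}
\tau\kappa(\tau t)\leq\kappa(t)+(\tau-1)h(q_t),\qquad
\tau s\leq\kappa(t)+(\tau-1)h_r(q_t).
\end{equation}
Then there are $p_-,p_+\in\Upsilon$ with $\dim p_-\geq s$, $\dim p_+\geq s$ and
\begin{equation}\label{eq:sand}
\tau s-(\tau-1)h_r(p_+)\leq\kappa(t)\leq h(p_-)\qquad\text{for all }t\in J.
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa^*=\sup\kappa$ and $\kappa_*=\inf\kappa$. Choose $t_j$ such that
$\kappa(\tau t_j)\to\kappa^*$ and $q_{t_j}$ converges, say to $p_-$. Since
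$\kappa(t_j)\leq\kappa^*$, the two inequalities \eqref{eq:two} give
\[
\kappa^*\leq h(p_-),\qquad\tau s\leq\kappa^*+(\tau-1)h_r(p_-)\leq\tau\dim p_-.
\]
Next choose $t_j$ such that $\kappa(t_j)\to\kappa_*$ and $q_{t_j}$ converges, say to
$p_+$. Since $\kappa(\tau t_j)\geq\kappa_*$, they give
\[
\kappa_*\leq h(p_+),\qquad\tau s\leq\kappa_*+(\tau-1)h_r(p_+)\leq\tau\dim p_+.
\qedhere
\]
\end{proof}

\subsection{The dimension functions}
Given $p_-,p_1,p_2,p_+$ and $H$, define step functions $u,v$ on $(0,\infty)$ by the
following table, and define $F$ by \eqref{eq:F}.
\[
\begin{array}{c|cccccc}
 &(0,m]&(m,1]&(1,\gamma/\tau]&(\gamma/\tau,\beta]&(\beta,\gamma]&(\gamma,\infty)\\
\hline
u&h_r(p_-)&h_r(p_1)&0&0&h_r(p_2)&h_r(p_+)\\
v&h_c(p_-)&h_c(p_1)&0&H&h_c(p_2)&h_c(p_+)
\end{array}
\]

\begin{lemma}\label{lem:F}
For all $t>0$ we have $F(t)/t\geq\min\{d_1,\dots,d_6\}$.
\end{lemma}

\begin{proof}
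Adding up the entries of the table shows that $F(t)/t$ equals $d_1,d_2,d_3,d_4,d_5$ at
$t=m,\beta,\gamma,\tau\beta,\tau\gamma$ respectively. Also $F(0)=0$, and $F$ has slope
$d_6$ beyond $\tau\gamma$. It is therefore enough to check that $F$ is concave between
consecutive points of the list $0,m,\beta,\gamma,\tau\beta,\tau\gamma$. Its slope is
$u(t)+v(t/\tau)/\tau$. On $(m,\beta)$ and on $(\beta,\gamma)$, each of the two terms
is non-negative and is either constant or drops once, to zero. On the other three
intervals both terms are constant.
\end{proof}

\section{Lower bound}\label{sec:lb}

\begin{prop}\label{prop:lb}
If \eqref{eq:low} holds, then $\dim_H\pi\Gamma\geq s:=\min\{d_1,\dots,d_6\}$ for all
$p_-,p_1,p_2,p_+\in\Upsilon$.
\end{prop}

\begin{proof}
From the subsequence in \eqref{eq:low} choose $n_1<n_2<\cdots$ such that
$n_{j+1}/n_j\to\infty$ and $n_j+f(n_j)\leq\gamma n_j<mn_{j+1}$. For
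$n_j<i\leq n_{j+1}$ put
\[
\theta_i=\frac{\log(i/n_j)}{\log(n_{j+1}/n_j)}\in[0,1].
\]
Let $q_i=p_-$ for $i\leq mn_1$, and for $j\geq1$ let
\[
q_i=\begin{cases}
p_1,&mn_j<i\leq n_j,\\
\text{uniform on the letters $E_{n_j}$ allows at $i$},&n_j<i\leq n_j+f(n_j),\\
p_2,&n_j+f(n_j)<i\leq\gamma n_j,\\
(1-\theta_i)p_++\theta_ip_-,&\gamma n_j<i\leq mn_{j+1}.
\end{cases}
\]
The measure $\nu=\prod q_i$ gives full mass to every $E_{n_j}$, and so to $\Gamma$. By
Lemma~\ref{lem:prod} it remains to prove that $\liminf\Phi(k)/k\geq s$. Take a sequence
of $k$ realising this lower limit. After passing to a subsequence, one of two things
happens.

\emph{Either $k/n\to t\in(0,\infty)$, where $n=n_j$ for suitable $j=j(k)\to\infty$.}
For fixed $x$ we have $\theta_{\lceil xn\rceil}\to1$ if $x<1$, and
$\theta_{\lceil xn\rceil}\to0$ if $x>1$. So $q_{\lceil xn\rceil}$ tends to
$p_-,p_1,p_2,p_+$ for $x$ in $(0,m)$, $(m,1)$, $(\beta,\gamma)$, $(\gamma,\infty)$
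respectively. At the positions $n<i\leq n+f(n)$ we have $h_r(q_i)=0$, and the partial
sums of $h_c(q_i)$ are the numbers $L_n(\cdot)$. Bounded convergence and
\eqref{eq:low} now give
\[
\frac1n\sum_{i\leq k}h_r(q_i)\to\int_0^tu,\qquad
\frac1n\sum_{i\leq k/\tau}h_c(q_i)\to\int_0^{t/\tau}v.
\]
Thus $\Phi(k)/k\to F(t)/t\geq s$, by Lemma~\ref{lem:F}.

\emph{Or $k/n_j\to\infty$, $k/n_{j+1}\to0$ and $\theta_k\to\theta$, where $j=j(k)$.}
Then $q_{\lceil xk\rceil}\to q:=(1-\theta)p_++\theta p_-$ for every $x\in(0,1]$. By
bounded convergence and concavity,
$\Phi(k)/k\to\dim q\geq\min\{d_1,d_6\}\geq s$.
\end{proof}

\section{Upper bound}\label{sec:ub}

\begin{prop}\label{prop:ub}
If \eqref{eq:up} holds and $0<s<\dim_H\pi\Gamma$, then there are
$p_-,p_1,p_2,p_+\in\Upsilon$ with $d_1,\dots,d_6\geq s$.
\end{prop}

\begin{proof}
Let $n$ and $X=(X_i)$ be as in Lemma~\ref{lem:frost}. For $0\leq t<t'$ and large $n$,
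let $X(t,t')$ be the word $(X_i)_{tn<i\leq t'n}$, let $Y(t,t')$ be its word of rows,
and let $q^n(t,t')\in\Upsilon$ be the average of the laws of its letters. Let
\[
J=\{\tau^j,\tau^j\beta,\tau^j\gamma:j\in\Z\}.
\]
This set is countable and contains $m$. By a diagonal argument we may assume that the
limits
\[
\kappa(t)=\lim_n\frac{\Ent X(0,t)}{tn}\in[0,\log D],\qquad q(t,t')=\lim_nq^n(t,t')
\]
exist for all $t<t'$ in $J$. Entropy is subadditive and concave, so
\begin{align*}
\Ent X(t,t')&\leq(t'-t)n\,h(q(t,t'))+o(n),\\
\Ent Y(t,t')&\leq(t'-t)n\,h_r(q(t,t'))+o(n).
\end{align*}
The first of these gives
\begin{equation}\label{eq:sub}
t'\kappa(t')\leq t\kappa(t)+(t'-t)h(q(t,t')).
\end{equation}
The square $B_{\lfloor\tau tn\rfloor}(X)$ is determined by $X(0,t)$ and $Y(t,\tau t)$.
Hence Lemma~\ref{lem:frost} and the second estimate give
\[
\tau s\leq\kappa(t)+(\tau-1)h_r(q(t,\tau t)).
\]
Together with \eqref{eq:sub} for $t'=\tau t$, this is \eqref{eq:two} with
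$q_t=q(t,\tau t)$. Let $p_-,p_+$ be given by Lemma~\ref{lem:max}, so that
$d_1,d_6\geq s$. Put $p_1=q(m,1)$ (any vector if $m=1$) and $p_2=q(\beta,\gamma)$.

We now use the target. Since $X\in E_n$, the words $X(1,\gamma/\tau)$ and $Y(1,\beta)$
are deterministic apart from $o(n)$ positions, so they have entropy $o(n)$. Moreover,
$\Ent X(1,\beta)\leq\eta n+o(n)$ by \eqref{eq:up}. The last fact, \eqref{eq:sub} and
the upper estimate in \eqref{eq:sand} yield in turn
\begin{equation}\label{eq:chain}
\begin{gathered}
\kappa(m)\leq h(p_-),\qquad\kappa(1)\leq A,\\
\beta\kappa(\beta)\leq A+\eta,\qquad\gamma\kappa(\gamma)\leq A+\eta+(\tau-1)h(p_2).
\end{gathered}
\end{equation}
Given the two words of entropy $o(n)$, the square $B_{\lfloor\beta n\rfloor}(X)$ is
determined by $X(0,m)$ and $Y(m,1)$, and the square $B_{\lfloor\gamma n\rfloor}(X)$ by
$X(0,1)$ and $Y(\beta,\gamma)$. So Lemma~\ref{lem:frost} and \eqref{eq:chain} give
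\begin{align*}
\beta s&\leq m\kappa(m)+(1-m)h_r(p_1)\leq\beta d_2,\\
\gamma s&\leq\kappa(1)+(\tau-1)h_r(p_2)\leq\gamma d_3.
\end{align*}
The lower estimate in \eqref{eq:sand} at $t=\gamma$ and at $t=\beta$, again with
\eqref{eq:chain}, gives $d_5\geq s$ and
\begin{equation}\label{eq:four}
\tau\beta s\leq A+\eta+\beta(\tau-1)h_r(p_+).
\end{equation}

If $h_r(p_2)\geq h_r(p_+)$, then \eqref{eq:four} implies $d_4\geq s$ and we are done.
Otherwise replace $p_2$ by $p_+$. This increases $d_3$ and does not change
$d_1,d_2,d_6$. Now \eqref{eq:four} says exactly that $d_4\geq s$, and
\[
\gamma d_5=\beta d_4+(\tau-1)d_6\geq\gamma s.\qedhere
\]
\end{proof}

\section{Remaining proofs}\label{sec:rem}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Combine Propositions~\ref{prop:lb} and~\ref{prop:ub}. For cylinders, both
\eqref{eq:low} and \eqref{eq:up} hold with $H=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyl}]
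The rectangle $\mathcal P_{f(n)}(\xv_n)$ contains the projection of one cylinder of
length $f(n)$. Modulo $\Z^2$, it meets the projections of at most nine such cylinders.
List these, with repetitions if necessary, as $C_{f(n)}(\jj_n^\ell)$,
$\ell=1,\dots,9$. If $T^n\pi\ii$ lies in the rectangle infinitely often, then for some
fixed $\ell$ we have $\sigma^n\ii\in C_{f(n)}(\jj_n^\ell)$ infinitely often. So the
shrinking target set contains one set of the form $\pi\Gamma$, and is contained in the
union of nine. Each has dimension $\DIM(0)$ by Theorem~\ref{thm:sym}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
We first check that $\delta_n\to0$ $\mu$-almost everywhere. If $R=1$, then
$\delta_n=0$. Let $R\geq2$. Having support $\Lambda$, the measure $\mu$ is not carried
by finitely many vertical lines. The forward invariant set $\{x\in\Z\}$ therefore has
measure zero by ergodicity, and so do its preimages. Hence almost every point has a
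first coordinate with a unique base $N$ expansion, $a_1(x,y)=\lfloor Nx\rfloor+1$ and
$a_k=a_1\circ T^{k-1}$ almost everywhere, and Birkhoff's theorem applies. We also see
that $\rho_a<1$ for all $a$, since otherwise $\mu$ would be carried by one vertical
line.

Let $\jj_n$ be the lexicographically first code of $\xv_n$, and let $f(n)/n\to\alpha$.
Along any sequence of $n$ on which $\delta_n(\xv_n)\to0$, we have uniformly in
$k\leq f(n)$
\begin{equation}\label{eq:freq}
\sharp\{i\leq k:a_i(\jj_n)=a\}=k\rho_a+o(n),
\end{equation}
and consequently $L_n(k)=H(k-f(n)/\tau)^++o(n)$ for the targets $B_{f(n)}(\jj_n)$.

Since each $\xv_n$ has law $\mu$, the variables $\delta_n(\xv_n)$ tend to zero in
probability, and hence almost surely along a subsequence. So \eqref{eq:low} holds
almost surely. Let $f(n)$ be the least positive integer with $2MN^{-f(n)}<r(n)$. Then
$\pi B_{f(n)}(\jj_n)\subset B(\xv_n,r(n))$ by (G1), and Theorem~\ref{thm:sym} gives
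\eqref{eq:ball}.

Now assume \eqref{eq:typ}, and for large $n$ let $f(n)$ be the largest integer with
$2r(n)\leq N^{-f(n)}$. By (G2), the ball meets the projections of at most nine squares
$B_{f(n)}(\jj_n^\ell)$. Read the first $f(n)$ rows of $\jj_n^\ell$ as an integer in
base $N$, with digits $a-1$. It differs from the corresponding integer for $\jj_n$ by
$0$ or $\pm1$ modulo $N^{f(n)}$. Adding $\pm1$ can change only the final run of equal
digits and the digit before that run. If $R\geq2$, this run has length $o(n)$, by
\eqref{eq:freq} and because $\rho_a<1$. If $R=1$, all rows are the same anyway. So each
of the nine sequences $(\jj_n^\ell)_n$ satisfies \eqref{eq:up}. As in the previous
proof, Theorem~\ref{thm:sym} gives the upper bound.

Finally, if the $\xv_n$ coincide, \eqref{eq:typ} is the convergence proved in the
first paragraph. In the summable case it follows from the Borel--Cantelli lemma. For a
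Bernoulli measure, Hoeffding's inequality shows that $\mu\{\delta_n>\varepsilon\}$
decays exponentially.
\end{proof}

\begin{remark}\label{rem:edge}
One may instead let $T$ take values in $[0,1)^2$ and regard the targets as plane sets,
provided that $\Lambda$ is not contained in the top or the right edge of the unit
square. The shrinking target set can only become smaller, so the upper bounds remain
true. In Proposition~\ref{prop:lb} we may by continuity take $p_+$ strictly positive.
Then $\nu$-almost every $\ii$ contains every letter infinitely often, so
$T^n\pi\ii=\pi\sigma^n\ii$ holds in the plane for all $n$. Hence the lower bounds
remain true as well.
\end{remark}

\section{Examples}\label{sec:ex}

Let $N=2$, $M=4$, $T_1=1$, $T_2=4$ and $\alpha=1$. Then $\tau=\beta=2$, $\gamma=3$,
$m=1$ and $\log5=2.32\ldots$ Take $p_-$ uniform on $Q$, and let $p_2=p_+$ give mass
$1/2$ to each row, spread uniformly within it. We get
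\begin{gather*}
d_1\geq d_2=\frac{\log5}2,\qquad d_3=\frac{1+\log5}3,\qquad
d_4=\frac{2+\log5+H/2}4,\\
d_5=\frac{5+\log5+H/2}6,\qquad d_6=\frac32.
\end{gather*}
No choice of vectors gives a larger $d_4$. Therefore
\begin{equation}\label{eq:gap}
\DIM(1/10)<1.1<\DIM(H)\qquad\text{for all }H\geq1.
\end{equation}

\subsection{Condition \texorpdfstring{\eqref{eq:typ}}{on the centres} cannot be
omitted}\label{sec:ex1}
Let $w_0=19/20$ and $w_j=1/(20j(j+1))$ for $j\geq1$. Consider the Markov chain $(Z_k)$
on $\{0,1,2,\dots\}$ that moves from $j\geq1$ to $j-1$, and from $0$ to $j\geq0$ with
probability $(w_j-w_{j+1})/w_0$. It is irreducible with stationary distribution $w$,
so its stationary version is ergodic. Put $a_k=1$ if $Z_k=0$ and $a_k=2$ otherwise, and
choose the $k$th letter uniformly in row $a_k$, using independent randomness. The
resulting process is a factor of the product of the chain with an i.i.d.\ process, so
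it is ergodic. It gives positive probability to every finite word. Its projection
$\mu$ is therefore ergodic with support $\Lambda$, and $H=\frac1{20}\log4=1/10$.

Let $\jj_n$ be independent copies of this process, and let $\xv_n=\pi\jj_n$,
$r(n)=2^{-n}$ and $f(n)=n+4$. By (G1), $\pi B_{f(n)}(\jj_n)\subset B(\xv_n,r(n))$. The
first $f(n)$ rows of $\jj_n$ all equal $2$ with probability
\[
\mathbb P(Z_1\geq f(n))=\frac1{20f(n)}.
\]
By the second Borel--Cantelli lemma, almost surely this happens for infinitely many
$n$. Along these $n$, condition \eqref{eq:low} holds with $H$ replaced by $\log4=2$.
So by Theorem~\ref{thm:sym} and \eqref{eq:gap}, almost surely
\[
\dim_H\{\yv\in\Lambda:T^n\yv\in B(\xv_n,r(n))\text{ i.o.}\}\geq\DIM(2)>\DIM(1/10).
\]

\subsection{The partial sums in the lower bound matter}
The symbolic statement \cite[Theorem~2.2]{BR} assumes only that
$L_n(f(n))/n\to\eta$. This gives the upper bound, by Theorem~\ref{thm:sym}, but not the
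lower one. Let $f(n)=n$, and let $\jj_n$ have row $1$ up to position $3n/4$ and row $2$
afterwards. Then $L_n(n)/n\to1/2$, which corresponds to $H=1$. But
$E_n=\sigma^{-n}B_n(\jj_n)$ is covered by $O(5^n2^{3n/2})$ approximate squares of level
$\lfloor7n/2\rfloor$. Hence, by \eqref{eq:gap},
\[
\dim_H\pi\Gamma\leq\frac{3+2\log5}7<1.1<\DIM(1).
\]

\begin{thebibliography}{99}

\bibitem{AJW} D. Allen, T. Jordan and B. Ward, \emph{Rectangular shrinking targets on
self-similar carpets}, arXiv:2510.04875.

\bibitem{BR} B. B\'ar\'any and M. Rams, \emph{Shrinking targets on Bedford--McMullen
carpets}, arXiv:1703.08564; Proc. London Math. Soc. \textbf{117} (2018), 951--995.

\bibitem{BB} J. Barral and G. Brunet, \emph{Variational principles for Hausdorff and
packing dimensions of fractal percolation on self-affine sponges}, arXiv:2505.11721.

\bibitem{Be} T. Bedford, \emph{Crinkly curves, Markov partitions and box dimensions in
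self-similar sets}, Ph.D. thesis, University of Warwick, 1984.

\bibitem{DS} T. Das and D. Simmons, \emph{The Hausdorff and dynamical dimensions of
self-affine sponges: a dimension gap result}, Invent. Math. \textbf{210} (2017),
85--134.

\bibitem{FH} D.-J. Feng and W. Huang, \emph{Variational principle for weighted
topological pressure}, J. Math. Pures Appl. \textbf{106} (2016), 411--452.

\bibitem{HV95} R. Hill and S. Velani, \emph{The ergodic theory of shrinking targets},
Invent. Math. \textbf{119} (1995), 175--198.

\bibitem{HV99} R. Hill and S. Velani, \emph{The shrinking target problem for matrix
transformations of tori}, J. London Math. Soc. \textbf{60} (1999), 381--398.

\bibitem{HHL} Z.-N. Hu, J.-J. Huang and B. Li, \emph{Shrinking targets versus
recurrence: a survey on the Hausdorff dimension theory}, arXiv:2610.19546.

\bibitem{KP} R. Kenyon and Y. Peres, \emph{Measures of full dimension on
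affine-invariant sets}, Ergodic Theory Dynam. Systems \textbf{16} (1996), 307--323.

\bibitem{KR} H. Koivusalo and F. A. Ram\'irez, \emph{Recurrence to shrinking targets on
typical self-affine fractals}, Proc. Edinb. Math. Soc. \textbf{61} (2018), 387--400.

\bibitem{Ma} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces},
Cambridge University Press, 1995.

\bibitem{Mc} C. McMullen, \emph{The Hausdorff dimension of general Sierpi\'nski
carpets}, Nagoya Math. J. \textbf{96} (1984), 1--9.

\bibitem{WY} Y.-L. Wu and N. Yuan, \emph{Quantitative recurrence problem on some
Bedford--McMullen carpets}, arXiv:2209.07315.

\end{thebibliography}
\end{document}
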